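\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{xmp}{Example}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Li}{\mathbb{L}}
\newcommand{\Ai}{\mathbb{A}}
\newcommand{\Bi}{\mathbb{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\tr}[1]{\langle #1\rangle}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\reach}{reach}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\res}{res}

\title{Testing irreducibility in $\K[[x]][y]$ at the cost of a multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F\in\K[[x]][y]$ have degree $d$ and discriminant valuation $\delta$, where $\K$ is a perfect field. In characteristic zero or greater than $d$, Poteaux and Weimann test the irreducibility of $F$ in expected quasi-linear time. We remove both the randomisation and the logarithmic overhead: for a Weierstrass polynomial, $\Oc(\M(\delta))$ operations and one univariate irreducibility test suffice, where $\M$ is the cost of polynomial multiplication. Conversely, a test must read at least $\delta/8$ coefficients of every monic irreducible input. In all remaining characteristics, we give a deterministic test that is slower by two logarithmic factors.
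\end{abstract}

\section{Introduction}

\paragraph{Context and main result.}
Let $\K$ be a perfect field of characteristic $p\ge0$. Let $F\in\K[[x]][y]$ have degree $d\ge1$ in $y$ and a nonzero discriminant, of $x$-valuation $\delta$. For $p=0$ or $p>d$, Poteaux and Weimann \cite[Theorem 1]{PW19} decide whether $F$ is irreducible with an expected $\tilde\Oc(\delta+d)$ operations in $\K$ and two univariate irreducibility tests. Write $\M(n)$ for the cost of multiplying two univariate polynomials of degree $n$. Our main result is the following.

\begin{thm}\label{thm:main}
Suppose $p=0$ or $p>d$. The irreducibility of $F$ in $\K[[x]][y]$ can be decided deterministically with $\Oc(\M(\delta)+\M(d)\log d)$ operations in $\K$ and at most two univariate irreducibility tests. If $F$ is Weierstrass, then $\Oc(\M(\delta))$ operations and one test over $\K$, of degree at most $d$, are enough.
\end{thm}

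Weierstrass means monic with $F(0,y)=y^d$. In the general case the two tests are of the same kind as in the proof of \cite[Theorem 1]{PW19}. The first concerns a polynomial $P\in\K[y]$, the second a polynomial over $\K[y]/(P)$, and the product of their degrees is at most $d$. Neither is needed over the algebraic closure.

\begin{thm}\label{thm:abs}
Suppose $p=0$ or $p>d$. The irreducibility of $F$ in $\overline\K[[x]][y]$ can be decided deterministically with $\Oc(\M(\delta+d))$ operations in $\K$.
\end{thm}

\paragraph{Optimality.}
The dependence on $\delta$ is optimal up to the factor $\M(\delta)/\delta$, on each irreducible input separately.

\begin{thm}\label{thm:lower}
Suppose $p\nmid d$, and let $F$ be monic and irreducible. Given fewer than $\delta/8$ coefficients of $F$, some reducible monic polynomial of degree $d$ with nonzero discriminant has the same coefficients at these positions. Hence every deterministic or Las Vegas test reads at least $\delta/8$ coefficients of $F$.
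\end{thm}

\paragraph{Small characteristic.}
The hypothesis on $p$ can be dropped without giving up determinism or adding univariate tests. Here a $p$-th root in $\K$ counts as one operation.

\begin{thm}\label{thm:wild}
Suppose $0<p\le d$. The irreducibility of $F$ can be decided deterministically with $\Oc(\M(\delta+d)\log^2(\delta+d))$ operations in $\K$ and the univariate tests of Theorem \ref{thm:main}.
\end{thm}

\paragraph{Main ideas.}
The algorithm of \cite{PW19} has up to $\log_2d$ rounds. Each round expands all of $F$ along the approximate roots found so far, and the resulting bound for these expansions is $\Oc(\M(\delta)\log^3d)$. We make three changes.

First, we compute only the part of an expansion that can contribute to an initial form. Halving the degree then also halves the relative precision, so divide and conquer costs no logarithm.

Second, we find the key polynomial of degree $m$ from the polynomial part of $F^{j/d}$ with $j\le3m$, rather than from $F$. This costs a fraction $(m/d)^2$ of the total. It may introduce wrong polynomials, but a trace argument shows that they are discarded in time.

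Third, we find primitive elements deterministically by treating all candidates at once.

When approximate roots do not exist, we use an iteration of the Cartier operator that halves the missing precision at each step.

\paragraph{Related results.}
The use of approximate roots for this problem goes back to Abhyankar \cite{Ab89}, and key polynomials to MacLane \cite{Ma36a,Ma36b}. The closest work is \cite{PW19}, whose irreducibility test was published in \cite{PW22a}. It was extended to complete discrete valuation rings in \cite{PW22b} and to henselian fields in \cite{AGN}. The tower arithmetic of van der Hoeven and Lecerf \cite{HL19,HL20} gives deterministic variants with an overhead $\delta^{o(1)}$. The same authors compute contact factorisations in nearly linear time \cite{HL22}, also working with relative precisions. These nearly linear bounds for irreducibility exclude the case $p\mid d$, where the bounds of \cite{BNS13,PW22b} are quadratic in $\delta$.

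The Cartier operator on plane curves is described in \cite{SV87}. That such operators contract is a classical principle; see for instance \cite{An00}. The Newton step in Section \ref{sec:wild} is the single-factor lifting of \cite{GNP12}.

\paragraph{Organisation.}
Section \ref{sec:chains} collects what we need from MacLane's theory. Sections \ref{sec:prune}, \ref{sec:powers} and \ref{sec:res} carry out the three changes above, and Section \ref{sec:wild} treats small characteristic. The upper bounds are proved in Section \ref{sec:comp} and the lower bound in Section \ref{sec:lower}. Section \ref{sec:conc} states what remains open.

\section{Chains and MacLane valuations}\label{sec:chains}

\paragraph{Complexity model.}
As in \cite{PW19}, only operations in $\K$ are counted. We assume that $\M(n)/n$ is nondecreasing and that $\M(2n)=\Oc(\M(n))$. If $0<p\le d$, we assume that $\min(d,|\K|)$ distinct elements of $\K$ are given.

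We use standard fast arithmetic \cite{Br76,GG13}. Take as coefficient ring $\K[x]/(x^s)$, or a tower of bounded height and dimension $s$ over $\K$. Then products, divisions by monic polynomials and powers of degree at most $D$ cost $\Oc(\M(Ds))$. So do inverses of series to order $D$, and their logarithms and exponentials if $p=0$ or $p>D$. If the tower is a field, an inversion in it costs $\Oc(\M(s)\log 2s)$.

\paragraph{Notations.}
Until Section \ref{sec:comp}, $F$ is monic and $F(0,y)=P^n$, where $n\ge2$ and $P\in\K[y]$ is monic irreducible of degree $d_0$. Put $\Li=\K((x))$. The letter $v$ denotes the $x$-valuation, both on $\Li[y]$ and on $\overline\Li$. Degrees are taken in $y$.

\begin{dfn}
A \emph{chain} $\Phi=(\phi_0,\dots,\phi_r;a_0,\dots,a_{r-1})$ consists of monic polynomials $\phi_i\in\K[[x]][y]$ of degrees $m_i$ and of rationals $0<a_0<\dots<a_{r-1}$. We require that $\phi_0(0,y)=P$ and that each $n_i=m_{i+1}/m_i$ is an integer $\ge2$. We put $a_r=\infty$ and write $\Phi_i$ for the subchain ending with $\phi_i$.
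\end{dfn}

A \emph{term} is a product $c\,x^j\phi_0^{b_0}\cdots\phi_r^{b_r}$ with $0\ne c\in\K[y]$, $\deg c<d_0$, $j\in\Z$, and $b_i<n_i$ for $i<r$. For rational $a\ge0$, its \emph{weight} is
\[
w_a=j+\sum_i b_im_i\min(a,a_i).
\]
Each $G\in\Li[y]$ is uniquely an $x$-adically convergent sum of terms with distinct exponents. Let $w_a(G)$ be their least weight. These terms have degree at most $\deg G$, and their least exponent $j$ is $v(G)$. Hence
\begin{equation}\label{eq:width}
v(G)\le w_a(G)\le v(G)+a\deg G .
\end{equation}
A sum of terms of equal weight is \emph{homogeneous}. The chain is \emph{admissible} if, for all $i<r$, we have $w_{a_i}(\phi_{i+1})\ge a_im_{i+1}$ for the weight of $\Phi_i$.

\paragraph{Residual polynomials.}
Let $\Phi$ be admissible. We define algebras $\K_k$, integers $e_k$, and additive maps $\lambda_k$ from homogeneous polynomials of degree $<m_k$ to $\K_k$. Here $\phi_i$ has weight $a_im_i$. Start with $\K_0=\K[y]/(P)$, $e_0=1$ and $\lambda_0(cx^j)=c\bmod P$.

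For $k<r$, write $e_km_ka_k=u/q_k$ in lowest terms, and choose $s,t$ with $q_ks-ut=1$ and $0\le t<q_k$. Suppose $n_k=q_k\ell_k$ with $\ell_k\in\Z$. The terms of least weight of $\phi_{k+1}$ along $\Phi_k$ then add up to $\sum_{j\le\ell_k}A_j\phi_k^{q_kj}$, with $A_j$ homogeneous of degree $<m_k$. Put
\[
R_k=\sum_j\lambda_k(A_j)Z^j,\qquad \K_{k+1}=\K_k[Z]/(R_k),\qquad e_{k+1}=q_ke_k,
\]
and let $z$ be the class of $Z$. A homogeneous polynomial of degree $<m_{k+1}$ has the form $\sum_{j<\ell_k}C_j\phi_k^{b+q_kj}$ with $0\le b<q_k$. If its weight is $w+ba_km_k$, put
\begin{equation}\label{eq:lambda}
\lambda_{k+1}\Big(\sum_jC_j\phi_k^{b+q_kj}\Big)=z^{te_kw+sb}\sum_j\lambda_k(C_j)z^j .
\end{equation}
The chain is \emph{prime} if it is admissible and, for all $k<r$, $q_k$ divides $n_k$, $R_k(0)\ne0$, and $R_k$ is irreducible over $\K_k$.

The next proposition restates classical results \cite{Ma36a,Ma36b}; see \cite[Sections 1--6]{FGMN} for proofs. Prime chains are the optimal MacLane chains followed by one more key polynomial. The normalisation \eqref{eq:lambda} comes from Duval's substitution $T\mapsto z^tT^{q_k}$, $Y\mapsto z^sT^u$ \cite{Du89}.

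\begin{prop}\label{prop:ML}
$F$ is irreducible if and only if it ends a prime chain. Suppose so, and fix such a chain $(\varphi_0,\dots,\varphi_g=F;\alpha_0,\dots,\alpha_{g-1})$, with degrees $d_k$. Put $\alpha_{-1}=0$ and $\alpha_g=\infty$, and let $v_F(G)=v(G(\theta))$ for a root $\theta$ of $F$. Let $\mu_0=v$. For $\alpha_{k-1}<a\le\alpha_k$, let $\mu_a$ be the weight $w_a$ of the subchain ending with $\varphi_k$.
\begin{enumerate}
\item Each $\mu_a$ is a valuation, and $\mu_a\le v_F$. Equality holds in degree $<d_k$ if $a\ge\alpha_{k-1}$.
\item For $\alpha_{k-1}<a\le\alpha_k$, the graded ring of $\mu_a$ is $\K_k[T^{\pm1}][Y]$, where $Y=\ini_a\varphi_k$. If $A$ is homogeneous of weight $w$ and degree $<d_k$, then $\ini_aA=\lambda_k(A)T^{e_kw}$. Every monomial $\gamma T^j$ with $\gamma\in\K_k^\times$ arises in this way.
\item For $k<g$, the element $\ini_{\alpha_k}\varphi_{k+1}$ is prime.
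\item For $k<g$, one may replace $\varphi_k$ by any monic $\phi$ of degree $d_k$ with $\mu_{\alpha_k}(\phi)\ge\alpha_kd_k$. The chain stays prime and the $\mu_a$ are unchanged.
\item In the situation of item 2, if $G\in\K[[x]][y]$ is monic irreducible and $Y$ divides $\ini_aG$, then $\mu_a(G)=a\deg G$.
\end{enumerate}
\end{prop}

We use this notation whenever $F$ is irreducible, in particular in the next two lemmas. We write $G\sim_aH$ if $\mu_a(G-H)>\mu_a(G)$. A monic polynomial $A$ is \emph{$a$-minimal} if $\mu_a(A)\ge a\deg A$.

\begin{lem}\label{lem:min}
Let $\alpha_{k-1}<a\le\alpha_k$ and let $A$ be $a$-minimal.
\begin{enumerate}
\item $\deg A=Nd_k$ for an integer $N$, and $\mu_a(A)=a\deg A$.
\item If $\deg R<\deg A$, then $\mu_a(QA+R)=\min(\mu_a(QA),\mu_a(R))$.
\item $A$ is $a'$-minimal for all $a'\le a$, and $A\sim_{a'}\varphi_k^N$ if $\alpha_{k-1}\le a'<a$.
\end{enumerate}
In particular, $F$ is $a$-minimal for every $a$.
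\end{lem}

\begin{proof}
Expand $A=\sum_{i\le N}c_i\varphi_k^i$ with $\deg c_i<d_k$ and $c_N$ monic. By \eqref{eq:width}, $v_F(c_N)\le\alpha_{k-1}\deg c_N$, so minimality forces $c_N=1$. This gives item 1. Now $\ini_aA$ has degree $N$ in $Y$, while $\ini_aR$ has smaller degree. So $\ini_a(QA)$ and $\ini_aR$ cannot cancel, which gives item 2. Item 3 for $a'\ge\alpha_{k-1}$ follows from $v_F(c_i)\ge(N-i)ad_k$ and $\mu_{a'}(\varphi_k)=a'd_k$. For smaller $a'$, use induction on $k$.
\end{proof}

Let $\alpha_{k-1}<a\le\alpha_k$. A chain $\Phi$ \emph{follows $F$ up to $a$} if
\begin{itemize}
\item $r\ge k$ and $m_i=d_i$ for $i\le k$;
\item $a_i=\alpha_i$ for $i<k$, and $a_k\ge a$;
\item every $\phi_i$ is $\min(a,a_i)$-minimal.
\end{itemize}
Such a chain need not be admissible, and its entries after $\phi_k$ may be reducible.

\begin{lem}\label{lem:follow}
If $\Phi$ follows $F$ up to $a$, then $w_a=\mu_a$. If moreover $G$ is monic of degree $bm_r$ and $w_\beta(G)\ge\beta\deg G$ for some $\beta>a$, then $G\sim_a\phi_r^b$.
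\end{lem}

\begin{proof}
In degree $<d_0$ we have $w_a=v=v_F$. For $i<k$, we have $v_F=\mu_{\alpha_i}$ in degree $<d_{i+1}$, and Lemma \ref{lem:min}(2) applies to $\mu_{\alpha_i}$ and $\phi_i$. By induction, $w_a=v_F=\mu_a$ in degree $<d_k$. The same lemma, applied to $\mu_a$ and $\phi_k,\dots,\phi_r$, extends the equality $w_a=\mu_a$ to all degrees. Finally, a term $M$ of $G-\phi_r^b$ has degree $<\deg G$, so
$w_a(M)\ge w_\beta(M)-(\beta-a)\deg M>a\deg G$.
\end{proof}

The next lemma will bound the precision. It does not assume that $F$ is irreducible.

\begin{lem}\label{lem:disc}
If an admissible chain ends with $\phi_r=F$, then $\delta\ge a_{r-1}d^2/2$.
\end{lem}

\begin{proof}
Let $\theta$ be a root of $F$ and put $\Delta_i=a_i-v(\phi_i(\theta))/m_i$ for $i<r$. Suppose that the largest of these numbers, say $\Delta_i$, is positive. Every term $M$ of $\phi_{i+1}-\phi_i^{n_i}$ along $\Phi_i$ satisfies
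\[
v(M(\theta))\ge a_im_{i+1}-\Delta_i\deg M>(a_i-\Delta_i)m_{i+1}=v(\phi_i(\theta)^{n_i}).
\]
Thus $v(\phi_{i+1}(\theta))=(a_i-\Delta_i)m_{i+1}$. This is finite, so $i+1<r$, and then $\Delta_{i+1}>\Delta_i$, a contradiction. Hence $v(\phi_i(\theta))\ge a_im_i$ for all $i<r$.

Now differentiate the terms of $F$ along $\Phi_{r-1}$. Each summand given by the Leibniz rule loses at most one factor $\phi_i$. So $v(F_y(\theta))\ge a_{r-1}(d-m_{r-1})\ge a_{r-1}d/2$. Summing over $\theta$ gives the claim.
\end{proof}

\paragraph{Truncation.}
Our subroutines have a parameter $\rho\in\frac1d\Z$, $\rho>0$. Put
\[
\Sigma=d^2\rho\ge d,\qquad \M_\rho(D)=\M(\lceil D+D^2\rho\rceil).
\]
For monic $G$, let $\tr G$ be obtained by deleting the monomials of $x$-exponent greater than $\rho\deg G$. If $a\le\rho$ and $G$ is $a$-minimal, then so is $\tr G$, and $\tr G\sim_aG$.

\begin{dfn}
A \emph{$\rho$-chain} is a chain with $a_{r-1}\le\rho$ and $m_1\rho\ge1$, or with $r=0$. A \emph{$\rho$-frame} is an admissible $\rho$-chain that ends with $F$ and either is prime or has $a_{r-1}=\rho$.
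\end{dfn}

For irreducible $F$, the condition $R_0(0)\ne0$ shows that $\alpha_0d_1$ is a positive integer. Therefore
\begin{equation}\label{eq:d1}
\alpha_0<\rho\ \Longrightarrow\ d_1\rho\ge1 .
\end{equation}

\section{Initial terms from a pruned $\Phi$-adic expansion}\label{sec:prune}

\begin{prop}\label{prop:prune}
Let $\Phi$ be a $\rho$-chain and $D\ge d_0$. Let $G\in\K[x^{\pm1},y]$ be nonzero of degree $<D$, with $x$-exponents in an interval of length $\Oc(1+D\rho)$. With $\Oc(\M_\rho(D))$ operations, one can compute a finite sum of terms $S$ such that
\[
w_a(G-S)>w_a(G)\qquad\text{for all }0<a\le\rho .
\]
\end{prop}

\begin{proof}
Call $D$ \emph{round} if $D=m_0$, or if $D=bm_i$ with $b\ge2$, and $b\le n_i$ when $i<r$. At most doubling $D$, we may assume that it is round. We proceed recursively, returning $0$ if $G=0$.
\begin{enumerate}
\item Delete from $G$ the monomials of $x$-exponent at least $v(G)+D\rho$.
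\item If $D=m_0$, return the term of $G$ of exponent $v(G)$.
\item Otherwise put $h=\lfloor b/2\rfloor$. Compute the division $G=G_0+\phi_i^hG_1$, truncated as in step 1.
\item Compute $S_0$ and $S_1$ for $G_0$ and $G_1$, with the round bounds $hm_i$ and $(b-h)m_i$, and return $S_0+\phi_i^hS_1$. However, if $D\rho\le1$ and $G_0\ne0$, compute and return only $S_0$.
\end{enumerate}

By \eqref{eq:width}, the truncations only discard terms of weight greater than $w_a(G)$. Multiplying a term of $G_1$ by $\phi_i^h$ gives a term, whose exponents differ from those occurring in $G_0$. This proves correctness when both calls are made. If $D\rho\le1$, then $i=0$, because $m_1\rho\ge1$. If also $G_0\ne0$, then $v(G_0)=v(G)$ and
\[
w_a(G_0)\le v(G)+(h-1)m_0\min(a,a_0)<w_a(\phi_0^hG_1).
\]
So $G_1$ may indeed be dropped.

Apart from recursion, a call with bound $D'$ costs $\Oc(\M(D'\lceil D'\rho\rceil))$. Its two new bounds add up to $D'$ and lie in $[D'/3,2D'/3]$. So the sum of the squares of the bounds shrinks by a factor $5/9$ or better at each level, and the calls with $D'\rho>1$ cost $\Oc(\M_\rho(D))$ in total. Each maximal call with $D'\rho\le1$ starts a single path of calls, of total cost $\Oc(\M(D'))$. The bounds of these maximal calls add up to at most $D$.
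\end{proof}

Thus $S$ gives $w_a(G)$ and the terms of least weight for all $0<a\le\rho$ at once. For monic $G\in\K[x,y]$, it gives in particular
\[
\reach_\Phi(G)=\max\{a\in[0,\rho] : w_a(G)\ge a\deg G\}.
\]

\section{From approximate powers to key polynomials}\label{sec:powers}

\subsection{Approximate powers}

Let $[\,\cdot\,]_+$ denote the polynomial part of a series in $\Li((1/y))$. Let $A$ be monic, and let $s>0$ be a rational whose denominator is invertible in $\K$, with $s\deg A\in\Z$. The binomial series then defines a monic series $A^s$.

\begin{lem}\label{lem:power}
Let $F$ be irreducible and $a>0$. Let $A$ and $\phi$ be $a$-minimal with $\deg A=N\deg\phi>0$. Let $b\ge1$ be an integer such that $A^{b/N}$ is defined. Then $[A^{b/N}]_+$ is $a$-minimal. If $A\sim_a\phi^N$, then $[A^{b/N}]_+\sim_a\phi^b$.
\end{lem}

\begin{proof}
We have the finite sum $[A^{b/N}]_+=\sum_t\binom{b/N}{t}Q_t$, where $Q_t$ is the quotient of $(A-\phi^N)^t\phi^b$ by $\phi^{Nt}$. By Lemma \ref{lem:min}(2), $\mu_a(Q_t)\ge\mu_a(\phi^b)$. If $A\sim_a\phi^N$, this inequality is strict for $t\ge1$.
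\end{proof}

In the rest of this section, $p=0$ or $p>d$. For $1\le j\le d$, put $\Psi_j=[F^{j/d}]_+$. When $j$ divides $d$, this is an approximate root of $F$. One logarithm and one exponential give $\tr{\Psi_j}$ with $\Oc(\M_\rho(j))$ operations.

The next lemma says that $\Psi_j$ exposes a wrong key polynomial as soon as $j$ is twice the degree of the right one.

\begin{lem}\label{lem:key}
Let $F$ be irreducible, $k<g$ and $a=\alpha_k$. Let $\phi$ be $a$-minimal of degree $<d_{k+1}$, and let $j=b\deg\phi$ satisfy $\min(d,2d_{k+1})\le j\le d$. Then $\Psi_j\not\sim_a\phi^b$.
\end{lem}

\begin{proof}
By Proposition \ref{prop:ML}(2) at level $k+1$, there is a $U$ of degree $<d_{k+1}$ such that $G=U\phi$ satisfies $v_F(G-1)>0$. Then $\deg G<2d_{k+1}$ and $\mu_a(G)=v_F(U)+v_F(\phi)=0$.

For monic $A$, let $\Tr_A(G)$ be the trace of multiplication by $G$ on $\Li[y]/(A)$. Since $\Psi_j=F^{j/d}(1+\Oc(y^{-j-1}))$, logarithmic differentiation gives $\Tr_{\Psi_j}(y^i)=\frac jd\Tr_F(y^i)$ for $i\le j$. For $j=d$ this holds for all $i$. Hence $\Tr_{\Psi_j}(G)=\frac jd\Tr_F(G)\equiv j\not\equiv0\pmod x$.

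Suppose that $\Psi_j\sim_a\phi^b$. On polynomials of degree $<j$, consider the linear map
\[
E(H)=(GH\bmod\Psi_j)-(GH\bmod\phi^b).
\]
If $Q$ is the quotient of $GH$ by $\phi^b$, then $E(H)=Q(\phi^b-\Psi_j)\bmod\Psi_j$. So Lemma \ref{lem:min}(2) gives $\mu_a(E(H))>\mu_a(H)$ for $H\ne0$. In the basis formed by the terms $y^i\varphi_0^{b_0}\cdots\varphi_k^{b_k}$, the diagonal entries of $E$ therefore have positive valuation. But $G$ is nilpotent modulo $\phi^b$, so the trace of $E$ is $\Tr_{\Psi_j}(G)$, which is a unit. This is a contradiction.
\end{proof}

\subsection{Computing a frame}

\paragraph{Algorithm \texttt{Frame}$(F,\rho)$.}
\begin{enumerate}
\item Set $\Phi\gets(\tr{\Psi_{d_0}})$.
\item For each $m>d_0$ with $d_0\mid m\mid d$ and $m\rho\ge1$, in increasing order:
\begin{enumerate}
\item let $j$ be the least multiple of $m_r$ with $j\ge\min(d,2m)$;
\item compute $\beta=\reach_\Phi(\tr{\Psi_j})$ and the least index $i$ with $a_i\ge\beta$;
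\item if $m_i\mid m$, set $\Phi\gets(\phi_0,\dots,\phi_i,\tr{\Psi_m};a_0,\dots,a_{i-1},\beta)$.
\end{enumerate}
\item Replace the last polynomial $\tr F$ by $F$ and return $\Phi$.
\end{enumerate}

\begin{prop}\label{prop:frame}
If $F$ is irreducible, \texttt{Frame} returns a $\rho$-frame with $\Oc(\M(\Sigma))$ operations.
\end{prop}

\begin{proof}
Let $h\le g$ be the least index with $\alpha_h\ge\rho$, and put $\bar\alpha_k=\min(\alpha_k,\rho)$. By \eqref{eq:d1}, the loop visits $d_1,\dots,d_h$. By Lemma \ref{lem:power}, applied to $F$ and $\varphi_k$, the polynomial $\tr{\Psi_j}$ is $\bar\alpha_k$-minimal whenever $d_k\mid j$. We prove the following invariant.
\begin{quote}
When $m$ is about to be treated, $\Phi$ follows $F$ up to $\bar\alpha_k$, where $k\le h$ is the largest index with $d_k<m$.
\end{quote}
It holds initially. Assume it for $m$. Then $d_k\mid m_r\mid j$, so Lemma \ref{lem:follow} gives $\beta\ge\bar\alpha_k$, and hence $i\ge k$. If the chain is updated, then $d_k\mid m_i\mid m$, so the new polynomial is $\bar\alpha_k$-minimal. In either case $\Phi$ still follows $F$ up to $\bar\alpha_k$.

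The index $k$ changes only after a step with $k<h$ and $m=d_{k+1}$. In such a step $\beta=\alpha_k$. Indeed, $\beta>\alpha_k$ would give $\Psi_j\sim_{\alpha_k}\phi_r^{j/m_r}$ by Lemma \ref{lem:follow}, contradicting Lemma \ref{lem:key} since $m_r<m$. So $i=k$, and the new chain is $(\phi_0,\dots,\phi_k,\tr{\Psi_m};\alpha_0,\dots,\alpha_k)$. It follows $F$ up to $\bar\alpha_{k+1}$, and the invariant is proved.

If $h=g$, the output is prime by Proposition \ref{prop:ML}(4). If $h<g$, the step $m=d$ has $\beta=\rho$ and $i=h$. The output is then $(\phi_0,\dots,\phi_h,F;\alpha_0,\dots,\alpha_{h-1},\rho)$, which is admissible by Lemmas \ref{lem:min}(3) and \ref{lem:follow}.

We have $j\le\min(d,3m)$ and $m\rho\ge1$. By Proposition \ref{prop:prune}, the step $m=d/N$ costs $\Oc(\M_\rho(m))\subset\Oc(\M(\Sigma)/N^2)$. The sum over $N$ is $\Oc(\M(\Sigma))$.
\end{proof}

\begin{xmp}
Let $F=y^6-x^7$ and $\rho=4/3$. The step $m=2$ sees only $\Psi_4=y^4$ and builds $(y,y^2;4/3)$. The step $m=3$ discards $y^2$ and builds $(y,y^3;7/6)$. The step $m=6$ discards $y^3$ and builds the prime chain $(y,F;7/6)$.
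\end{xmp}

\section{Residue fields without randomisation}\label{sec:res}

\begin{lem}\label{lem:prim}
Let $\Ai=\K_0[\xi]/(Q)$ and $\Bi=\Ai[z]/(R)$, with $Q,R$ monic and $2\le f=\dim_{\K_0}\Bi\le n$. A deterministic algorithm either fails or returns $\chi\in\K_0[Z]$ and an isomorphism $\Bi\simeq\K_0[Z]/(\chi)$. Applying this isomorphism or its inverse costs $\Oc(f\M(d_0f))$.

If $\Bi$ is a field, the algorithm does not fail. It then costs $\Oc(\M(d_0f^2)+\M(d_0f)\log(d_0f))$ if $p=0$ or $p>d$, and $\Oc(\M(d_0f^2)\log^2d)$ otherwise.
\end{lem}

\begin{proof}
Write $\Tr$ for the trace to $\K_0$. The elements $t_j=\Tr_{\Bi/\Ai}(z^j)$ are the coefficients of $R'/R$ at infinity. For fixed $j$, the $\Tr(\xi^iz^j)$ are those of $(t_jQ'\bmod Q)/Q$. So $\Oc(\M(d_0f^2))$ operations give all the polynomials
\[
s_j(c)=\Tr\big((z+c\xi)^j\big)=\sum_i\tbinom ji\Tr(\xi^iz^{j-i})\,c^i,\qquad j<2f .
\]
Suppose that $\Bi$ is a field, and put $r_c=[\Bi:\K_0(z+c\xi)]$ for $c\in\K_0$. Fix one $\K_0$-embedding of $\Bi$ into an algebraic closure. Any other agrees with it on $z+c\xi$ for at most one $c$. Hence
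\begin{equation}\label{eq:rc}
\sum_c(r_c-1)\le f-1 .
\end{equation}
Among any $f$ values of $c$, one therefore gives a primitive element $\zeta=z+c\xi$.

\emph{Case $p=0$ or $p>d$.} We need an element of $\K^\times$ of order at least $f$. If $p=0$, take $2$. Otherwise compute the first $f$ powers of $1,\dots,f$. This either exhibits such an element or gives all their orders. In the latter case, a product of powers generates the cyclic group they span, which has at least $f$ elements.

Evaluate each $s_j$ at the first $f$ powers of this element, with $\Oc(\M(d_0f))$ operations per $j$ \cite{BS05}. For each value $c$ in turn, recover the characteristic polynomial of $z+c\xi$ by an exponential. Test whether it is a $t$-th power for the divisors $t\ge2$ of $f$ in increasing order, and pass to the next $c$ at the first success. Each test costs $\Oc(\M(d_0f))$. The polynomial is the $r_c$-th power of an irreducible one. So a value with $r_c>1$ is rejected after at most $r_c-1$ tests, and a value with $r_c=1$ survives all tests. By \eqref{eq:rc}, at most $2f$ tests give $\zeta$ and its characteristic polynomial $\chi$.

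\emph{Case $0<p\le d$ and $|\K_0|\ge f$.} Evaluate the $s_j$ at $f$ distinct points. For each point, compute the minimal polynomial of the sequence $(s_j(c))_j$ by the fast Euclidean algorithm. It has degree $f$ exactly when $z+c\xi$ is primitive, and it is then $\chi$.

\emph{Case $|\K_0|<f$.} The Frobenius map over $\K_0$ costs $\Oc(\log f)$ products in $\Bi$, so we can list the conjugates of $\xi$ and $z$. Let $t$ be a maximal prime power dividing $f$. It divides the degree of $\xi$ or of $z$. From the conjugates, compute the minimal polynomial of that element over the subfield of degree $t$. One of its coefficients generates this subfield, and at most $f$ Frobenius maps find it. The sum $\zeta$ of these generators is primitive, since each maximal subfield contains all summands but one. We get $\chi$ from $(\Tr\zeta^j)_{j<2f}$ as in the previous case.

In all cases we finally invert $\chi'$ modulo $\chi$, and fail if this or an earlier step is impossible. Success proves $\Bi=\K_0[\zeta]$, whether or not $\Bi$ is a field. We convert by Horner's rule in one direction. In the other we use the classical formula (compare \cite{Sh94})
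\[
b=N_b(\zeta)/\chi'(\zeta),\qquad N_b=\Big[\chi\sum_{i<f}\Tr(b\zeta^i)Z^{-i-1}\Big]_+ .\qedhere
\]
\end{proof}

\begin{prop}\label{prop:res}
Let $\Phi$ be an admissible $\rho$-chain with $m_r\le d$.
\begin{enumerate}
\item A deterministic algorithm \texttt{Residual} either fails or returns $\chi\in\K_0[Z]$, of degree at most $n$, which is irreducible if and only if $\Phi$ is prime.
\item If $\Phi$ is prime, it does not fail. For $p=0$ or $p>d$ it then costs $\Oc(\M(\Sigma)+\M(d)\log d)$, and $\Oc(\M(\Sigma))$ if $d_0=1$. For other $p$ it costs $\Oc(\M(\Sigma)\log^2d)$.
\item Let $\Phi$ be prime, and let $A\ne0$ have degree $<m_r$ and $x$-exponents $\Oc(d\rho)$. After this computation, $\Oc(\M(\Sigma)\log d)$ operations give a polynomial of degree $<m_r$ whose initial form in $\K_r[T^{\pm1}]$ is inverse to that of $A$.
\end{enumerate}
\end{prop}

\begin{proof}
We compute $R_0,\dots,R_{r-1}$ successively, and fail if $q_k\nmid n_k$ or $R_k(0)=0$. Whenever $\ell_k>1$, Lemma \ref{lem:prim} presents $\K_{k+1}$ as a simple extension of $\K_0$. At the end $\K_r\simeq\K_0[Z]/(\chi)$. This is a field if and only if all $R_k$ are irreducible, which proves item 1.

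For item 2 we may assume $r\ge1$. Put $f_k=[\K_k:\K_0]$ and $f=f_r$. From $e_kf_kd_0=m_k$ and $e_1d_0a_0\ge1$ we get
\[
f\le\min(n,d\rho),\qquad\text{hence}\qquad d_0f^2\le d_0nf\le\Sigma .
\]
By Proposition \ref{prop:prune}, the terms of least weight of all $\tr{\phi_{k+1}}$ cost $\Oc(\M(\Sigma))$. The dimension at least doubles between two calls to Lemma \ref{lem:prim}, so these calls fit in the stated bounds.

Computing $R_k$ by \eqref{eq:lambda} involves at most $f_{k+1}/f_i$ elements of $\K_i$ for each $i\le k$. Each needs one conversion if $f_i>f_{i-1}$. This costs $\Oc(f_{k+1}\M(d_0f))$ for one $k$. Since $\sum_kf_{k+1}\le\sum_km_{k+1}/d_0\le2n$, the total is $\Oc(\M(\Sigma))$. Each element is also multiplied by a power of $z$, whose exponent is nonnegative and polynomial in $X=nd\rho$. This costs $\Oc(r^2\M(d_0f)\log X)$ in total. As $r\le\log_2X$ and $f\le\sqrt X$, that is $\Oc(\M(d_0X))=\Oc(\M(\Sigma))$.

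For item 3, compute the initial form of $A$ in the same way, invert it, and run \eqref{eq:lambda} backwards. The inversions in the $\K_i$ add $\Oc(\M(d)\log d)$. The resulting sum of terms is expanded by divide and conquer, with each $\phi_i$ replaced by $\tr{\phi_i}$. This does not change its initial form and costs $\Oc(\M(\Sigma)\log d)$.
\end{proof}

\section{Small characteristic}\label{sec:wild}

In this section $0<p\le d$ and $F$ is irreducible. We prove the following substitute for Proposition \ref{prop:frame}.

\begin{prop}\label{prop:wild}
A $\rho$-frame can be computed deterministically with $\Oc(\M(\Sigma)\log^2\Sigma)$ operations.
\end{prop}

Fix $k<g$ with $\alpha_{k-1}<\rho$. For each $i<k$, assume that we know $\alpha_i$ and an $\alpha_i$-minimal polynomial $\phi_i=\tr{\phi_i}$ of degree $d_i$. By Proposition \ref{prop:ML}(4) we may take $\varphi_i=\phi_i$. Put
\[
m=d_k,\qquad \psi=\varphi_k,\qquad B=y^{d_0-1}\prod_{i<k}\phi_i^{d_{i+1}/d_i-1},\qquad \omega=v_F(B)\in[0,m\rho].
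\]
The polynomial $B$ is monic of degree $m-1$. Assume also that we know a monic $\phi=\tr\phi$ of degree $m$ with $\phi\sim_{\alpha_{k-1}}\psi$. It defines the same $\K_k$ and $\lambda_k$ as $\psi$. So Proposition \ref{prop:res}(3) inverts initial forms in degree $<m$.

\subsection{The Cartier operator}

For a power $q$ of $p$, define on $\Li((1/y))$ the additive map
\[
\Cc_q\Big(\sum c_{i,j}x^iy^j\Big)=\sum c_{qi,\,qj+q-1}^{1/q}\,x^iy^j .
\]
It preserves $\Li[y]$ and satisfies $\Cc_q(WV^q)=\Cc_q(W)V$. If $\res$ denotes the coefficient of $x^0y^{-1}$, then $\res W=(\res\Cc_qW)^q$.

\begin{lem}\label{lem:cartier}
Let $\alpha_{k-1}<a\le\alpha_k$, let $\kappa=am-\omega$, and let $V,W\in\Li[y]$.
\begin{enumerate}
\item $\mu_a(\Cc_qW)+\kappa\ge(\mu_a(W)+\kappa)/q$.
\item $B'=\Cc_q(B\psi^{q-1})$ is monic of degree $m-1$, and $v_F(B')=\omega$.
\item If $W\sim_aB\psi^{q-1}V^q$, then $\Cc_qW\sim_aB'V$.
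\end{enumerate}
\end{lem}

\begin{proof}
If $\deg c<m$, the coefficient of $y^{m-1}$ in $c$ is the coefficient of $B$ in its expansion. So it has valuation at least $v_F(c)-\omega$. Let $U=\sum_{i\in\Z}c_i\psi^i\in\Li[y][1/\psi]$, with $\deg c_i<m$. The coefficient of $y^{-1}$ in $U$ is that of $y^{m-1}$ in $c_{-1}$. Therefore
\begin{equation}\label{eq:res}
\res U\ne0\ \Longrightarrow\ \mu_a(U)+\kappa\le0 .
\end{equation}

Let $H=\Cc_qW\ne0$. Both sides of item 1 are continuous in $a$. We may thus exclude finitely many values of $a$ and assume that $\ini_aH$ is a monomial in $Y$. By Proposition \ref{prop:ML}(2), there is then a $U\in\Li[y][1/\psi]$ with $HU\sim_aB/\psi$. Since $\mu_a(B/\psi)=-\kappa$, implication \eqref{eq:res} gives $\res(HU)=\res(B/\psi)=1$. Hence $\res(WU^q)=1$, and \eqref{eq:res} gives $\mu_a(W)+q\mu_a(U)+\kappa\le0$. As $\mu_a(U)=-\kappa-\mu_a(H)$, item 1 follows.

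The polynomial $B\psi^{q-1}$ is monic of degree $qm-1$. So $B'$ is monic of degree $m-1$, which gives $v_F(B')\le\omega$. Item 1 gives the reverse inequality. For item 3, apply item 1 to $W-B\psi^{q-1}V^q$.
\end{proof}

\subsection{Refining a key polynomial}

\begin{lem}\label{lem:refine}
Let $a=\min(\alpha_k,\rho)$. Without knowing $a$, one can compute an $a$-minimal polynomial of degree $m$ with $\Oc(\M(\Sigma)\log\Sigma+\M_\rho(m)\log^2\Sigma)$ operations.
\end{lem}

\begin{proof}
Write $d/m=qN$, with $q$ a power of $p$ and $p\nmid N$. Newton iteration gives $A=\tr{[F^{1/N}]_+}$ with $\Oc(\M(\Sigma))$ operations. By Lemma \ref{lem:power}, $A$ is $a$-minimal of degree $qm$. So we may assume $q>1$.

Put $a'=\alpha_{k-1}+1/(2dm)$. The numbers $m\alpha_{k-1}$ and $ma$, and all finite values of $v_F$, lie in $\frac1d\Z$. Hence
\begin{equation}\label{eq:gap}
am\ge a'm+\tfrac1{2d},\qquad v_F(\psi-\phi)\ge a'm+\tfrac1{2d}.
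\end{equation}
In particular $\phi\sim_{a'}\psi$, and $A\sim_{a'}\psi^q$ by Lemma \ref{lem:min}(3).

\emph{Step 1: the Cartier iteration.} Start with $H_i=B^2\phi^i$ for $i=1,2$, and repeat
\[
W\gets\begin{cases}B^2H_2^{(q-1)/2}&\text{if $q$ is odd},\\ BH_1H_2^{q/2-1}&\text{if $q$ is even},\end{cases}
\qquad H_i\gets\Cc_q(WA^i)\quad(i=1,2).
\]
We keep in $H_i$ only the $x$-exponents up to $4m\rho$. We claim that after $t$ rounds, with $\varepsilon=2^{1-t}m\rho$,
\begin{equation}\label{eq:inv}
\deg H_i\le(i+2)m,\quad \ini_{a'}H_i\in\K_k^\times T^{2e_k\omega}Y^i,\quad \mu_a(H_i)\ge2\omega+iam-\varepsilon .
\end{equation}
This holds for $t=0$. Truncation does not affect it, since $2\omega+2am\le4m\rho$.

Assume \eqref{eq:inv}. For either parity of $q$,
\[
\deg W\le2qm,\qquad \ini_{a'}W\in\K_k^\times T^{(q+1)e_k\omega}Y^{q-1},
\]
\[
\mu_a(W)\ge(q+1)\omega+(q-1)am-q\varepsilon/2 .
\]
The new degree bound follows. Since $\K_k$ is perfect, $W\sim_{a'}B\psi^{q-1}V^q$ for some $V$ of degree $<m$ with $v_F(V)=\omega$. Lemma \ref{lem:cartier}(3) gives $\Cc_q(WA^i)\sim_{a'}B'V\psi^i$, which has the required initial form. Finally
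\[
\mu_a(WA^i)+am-\omega\ge q\big(\omega+(i+1)am-\varepsilon/2\big),
\]
so Lemma \ref{lem:cartier}(1) gives the last part of \eqref{eq:inv} with $\varepsilon/2$. The claim is proved.

A round needs $WA^i$ only up to the $x$-exponent $4qm\rho\le4d\rho$, so it costs $\Oc(\M(\Sigma))$. After $\Oc(\log\Sigma)$ rounds we have $\varepsilon<1/d$. As $\mu_a$ takes values in $\frac1d\Z$, the polynomial $H=H_1$ then satisfies $\mu_a(H)\ge2\omega+am$.

\emph{Step 2: extracting a monic factor.} Put $\mu=\mu_{a'}$, $\eta=2\omega+a'm$ and $\Delta=(a-a')m\le m\rho$. The expansion $H=\sum h_i\psi^i$ satisfies
\[
\mu(h_i\psi^i)\ge\eta,\qquad \mu(h_1)=2\omega,\qquad \mu(h_0)\ge\eta+\Delta .
\]
Suppose that $c=\psi-\phi$ has $\mu(c)\ge a'm+\tau$, with $0<\tau\le\Delta$. By \eqref{eq:gap}, this holds initially with $\tau=1/(2d)$. Put $\tau'=\min(2\tau,\Delta)$. Compute $u_0,u_1$ of degree $<m$ with $H\equiv u_0+u_1\phi\pmod{\phi^2}$. Substituting $\psi=\phi+c$ and applying Lemma \ref{lem:min}(2) to $\phi$, we find
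\[
\mu(u_1-h_1)\ge2\omega+\tau,\qquad \mu\big(u_0-(h_1c\bmod\phi)\big)\ge\eta+\tau' .
\]
In particular, $\ini_{a'}u_1$ does not depend on $\phi$. We invert it once and for all by Proposition \ref{prop:res}(3). Starting from this inverse, $\Oc(\log\Sigma)$ steps $S\gets S(2-Su_1)\bmod\phi$ raise $\mu((Su_1-1)\bmod\phi)$ from at least $1/d$ to at least $m\rho$, with $\mu(S)=-2\omega$. The two inequalities above now give
\[
\mu\big((Su_0\bmod\phi)-c\big)\ge a'm+\tau' .
\]
So the update $\phi\gets\tr{\phi+(Su_0\bmod\phi)}$ replaces $\tau$ by $\tau'$. After $\Oc(\log\Sigma)$ updates we have $v_F(\psi-\phi)\ge am$, and $\phi$ is $a$-minimal.

By \eqref{eq:width}, $v(S)\ge-3m\rho$. Discarding the $x$-exponents above $4m\rho$ in $S$, $u_0$ and $u_1$ affects none of the inequalities. So each of the $\Oc(\log^2\Sigma)$ products and divisions costs $\Oc(\M_\rho(m))$.
\end{proof}

\begin{xmp}
Over $\mathbb F_2$, let $\psi=y+x+x^2$ and $F=\psi^2+x^5\psi+x^9$, so that $\alpha_0=9/2$. Take $\rho=8$. Here $B=1$ and $q=2$, and the iteration is $H_1\gets\Cc_2(H_1F)$. It produces $y$, $\psi+x^3$, $\psi+x^4$ and $\psi$, whose values under $v_F$ are $1$, $3$, $4$ and $9/2$.
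\end{xmp}

\subsection{Proof of Proposition \ref{prop:wild}}

Start with $k=0$ and $\phi=P$. At level $k$, Lemma \ref{lem:refine} gives a polynomial $\phi_k$ such that $\Phi=(\phi_0,\dots,\phi_k;\alpha_0,\dots,\alpha_{k-1})$ follows $F$ up to $a=\min(\alpha_k,\rho)$. This is a $\rho$-chain by \eqref{eq:d1}.

We have $\reach_\Phi(\tr F)=a$. Indeed, Lemma \ref{lem:follow} shows that the reach is at least $a$. A larger value would give $a=\alpha_k$ and $F\sim_a\phi_k^{d/m}$. Then $v_F(F-\phi_k^{d/m})>ad=v_F(\phi_k^{d/m})$, contradicting $v_F(F)=\infty$. So we can compute $a$. If $a=\rho$, append $F$ to $\Phi$ with $a_k=\rho$ and stop.

Otherwise $a=\alpha_k$, and we may take $\psi=\phi_k$. It remains to approximate $\varphi=\varphi_{k+1}$. We maintain a monic $A$ of degree $Nd_{k+1}$ with $A\sim_a\varphi^N$, where $N$ is unknown. By Lemma \ref{lem:min}(3), we can start with $A=\tr F$. For a prime $\pi$ with $\deg A=\pi jm$ and $j\in\Z$, define a candidate root $A_1$ as follows.
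\begin{itemize}
\item If $\pi\ne p$, let $A_1=\tr{[A^{1/\pi}]_+}$.
\item If $\pi=p$, let $S$ invert the initial form of $\Cc_p(B\phi_k^{p-1})$, and let
\[
A_1=\big\langle\phi_k^j+\big(S\,\Cc_p(AB\phi_k^{p-1})\bmod\phi_k^j\big)\big\rangle .
\]
\end{itemize}
If $\pi\mid N$, then $A_1\sim_a\varphi^{N/\pi}$. In the first case this is Lemma \ref{lem:power}. In the second it follows from Lemmas \ref{lem:cartier}(3) and \ref{lem:min}(2), since $\varphi^{N/p}=\phi_k^j+(\varphi^{N/p}\bmod\phi_k^j)$. Conversely, $A\sim_aA_1^\pi$ implies $\pi\mid N$, because $\ini_a\varphi$ is prime.

So we test whether $A_1\in\K[x,y]$ and $A\sim_aA_1^\pi$, using Proposition \ref{prop:prune}. If so, we replace $A$ by $A_1$. If not, we pass to the next prime. After $\Oc(\log d)$ attempts we reach $N=1$. If then $\deg A=d$, we append $F$ with $a_k=a$, which gives a prime chain. Otherwise we go to level $k+1$ with $\phi=A$.

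Each attempt costs $\Oc(\M(\Sigma))$, and $S$ is computed once per level. So level $k$ costs $\Oc(\M(\Sigma)\log\Sigma+\M_\rho(d_k)\log^2\Sigma)$. There are at most $\log_2d$ levels, and $\sum_k\M_\rho(d_k)=\Oc(\M(\Sigma))$. The fields $\K_k$ are built one after the other, within the cost of a single run of \texttt{Residual}. \qed

\section{Complexity. Proofs of Theorems \ref{thm:main}, \ref{thm:abs} and \ref{thm:wild}}\label{sec:comp}

\subsection{The main algorithm}

The subroutines have been analysed for irreducible $F$. On an arbitrary input we run them with a step counter. If one of them fails, meets an undefined step, or exceeds the bound proved for it, then $F$ is reducible and we return \texttt{False}.

\paragraph{Algorithm \texttt{Irreducible}$(F)$.}
\begin{enumerate}
\item Set $\rho\gets1/d$.
\item Compute $\Phi$ by Proposition \ref{prop:frame}, or by Proposition \ref{prop:wild} if $0<p\le d$.
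\item If $\Phi$ is not an admissible $\rho$-chain ending with $F$, return \texttt{False}.
\item If $a_{r-1}=\rho$, double $\rho$ and go to step 2.
\item Compute $\chi=\texttt{Residual}(\Phi)$. Return \texttt{True} if $\chi$ is irreducible over $\K_0$, and \texttt{False} otherwise.
\end{enumerate}

\begin{prop}\label{prop:main}
The algorithm is correct, and $\Sigma\le4\delta$ throughout.
\end{prop}

\begin{proof}
The polynomial $F(0,y)$ and its derivative share the factor $P^{n-1}$. So $\delta\ge d-d_0\ge d/2$, and initially $\Sigma=d\le2\delta$. By Lemma \ref{lem:disc}, $\rho$ is doubled only when $\Sigma\le2\delta$. This proves the bound, and hence termination.

If the output is \texttt{True}, then $F$ ends a prime chain and is irreducible. Conversely, if $F$ is irreducible, step 2 always gives a $\rho$-frame. The algorithm therefore reaches step 5 with a prime chain and returns \texttt{True}.
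\end{proof}

\subsection{Proofs of the upper bounds}

\paragraph{Proof of Theorems \ref{thm:main} and \ref{thm:wild}.}
Now let $F$ be arbitrary. If $F(0,y)=0$, then $F$ is reducible. By Hensel's lemma, the same holds if $0<\deg F(0,y)<d$. If $F(0,y)$ is a nonzero constant, we pass to the reciprocal polynomial, which has the same discriminant. The leading coefficient is now a unit. We divide by it at the current precision, at a cost $\Oc(\M(\Sigma))$ for each value of $\rho$.

Next, compute the square-free part $P$ of $F(0,y)$ with $\Oc(\M(d)\log d)$ operations. By Hensel's lemma, $F$ is reducible unless $F(0,y)=P^n$ with $P$ irreducible. This is the first univariate test. If it succeeds and $n=1$, then $F$ is irreducible. For a Weierstrass polynomial we have $P=y$, and neither this computation nor this test is needed.

If $n\ge2$, run \texttt{Irreducible}. Step 3 costs $\Oc(\sum_i\M_\rho(m_i))\subset\Oc(\M(\Sigma))$ by Proposition \ref{prop:prune}. The values of $\Sigma$ double and stay at most $4\delta$. So steps 2 and 3 cost $\Oc(\M(\delta))$ in total if $p=0$ or $p>d$, and $\Oc(\M(\delta)\log^2(\delta+d))$ otherwise. Step 5 is executed at most once, and Proposition \ref{prop:res}(2) completes the proof. \qed

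\paragraph{Proof of Theorem \ref{thm:abs}.}
Run the same algorithm over $\overline\K$, with two shortcuts. Instead of computing $P$, check that $F(0,y)=(y-c)^d$, where $c\in\K$ is read from the coefficient of $y^{d-1}$. In \texttt{Residual}, return \texttt{False} as soon as some $\ell_k>1$. All computations then take place in $\K$, we have $d_0=1$, and $\chi$ is linear. \qed

\section{The lower bound. Proof of Theorem \ref{thm:lower}}\label{sec:lower}

We may assume $\delta>0$, so that $F(0,y)=P^n$ with $n\ge2$. Put $a=\alpha_{g-1}$, $\psi=\varphi_{g-1}$ and $D=d-d_{g-1}\ge d/2$. Since $p\nmid d$, we have $v(F_y)=0$, and \eqref{eq:width} gives
\[
\delta=d\,v_F(F_y)=d\,\mu_a(F_y)\le ad^2 .
\]
The monomials $x^iy^j$ with $0\le j<D$ and $0\le i<(D-j)a$ span a $\K$-space of dimension at least $aD^2/2\ge\delta/8$. So this space contains some $A\ne0$ such that the coefficients of $\psi A$ vanish at all the given positions.

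Let $j=\deg A$, and let $i$ be the valuation of the leading coefficient of $A$. The expansion of $A$ has a term of degree $j$ and $x$-exponent $i$. Thus $\mu_a(A)\le i+aj<aD$, and so $\mu_a(\psi A)<ad$.

Put $G=F+\psi A+x^L$, where $L>ad$ exceeds the $x$-exponents of the given positions. Then $G$ is monic of degree $d$ and agrees with $F$ at these positions. As $p\nmid d$, its discriminant is nonzero for all but finitely many $L$. Since $\mu_a(F)=ad$, we have $G\sim_a\psi A$. So $Y$ divides $\ini_aG$, while $\mu_a(G)<ad$. By Proposition \ref{prop:ML}(5), $G$ is reducible. \qed

\section{Further comments}\label{sec:conc}

\paragraph{Between $\delta$ and $\M(\delta)$.}
We do not prove a lower bound of order $\M(\delta)$. However, let $p\ne2$ and $A,B\in\K[x]$. The Weierstrass polynomial
\[
y^2+2xA(x^2)\,y+x^2B(x^2)+x^{2N+1}
\]
has $\delta\le2N+1$. It is absolutely irreducible exactly when $\delta$ is odd, that is, when $A^2\equiv B\pmod{x^N}$. A bound $o(\M(\delta))$ in Theorem \ref{thm:abs}, even for $d=2$, would therefore verify a truncated square deterministically in $o(\M(N))$ operations.

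\paragraph{Small characteristic.}
We do not know whether the factor $\log^2(\delta+d)$ in Theorem \ref{thm:wild} can be removed. The iteration of Lemma \ref{lem:refine} halves the missing precision at each round, but the size of its operands does not shrink. Reaching $\Oc(\M(\delta))$ by this method would require arithmetic whose cost decreases with that precision.

\end{document}
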